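# Path-Integral Discretizations of Arbitrary Order for Quantum Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Takahashi–Imada scheme reaches fourth order in the time step by changing only the potential in the discretized path integral. We show that for polynomial interactions every order can be reached in this way, with equal time steps and positive weights, if the potential may vary periodically from slice to slice. For the $\phi^4$ quantum chain, and its analogue in any dimension, the error of the free energy per site is bounded rigorously and uniformly in the system size, down to zero temperature. We also derive an explicit sixth-order potential for the chain which is the same on all slices.

## 1 Introduction

Path-integral Monte Carlo simulations give access to the thermodynamics of quantum many-body systems. Their systematic error comes from cutting the imaginary time $\beta$ into $L$ slices of length $\epsilon=\beta/L$. For the $\phi^4$ chain, Janke and Sauer [1] reduced this error from order $\epsilon^2$ to $\epsilon^4$ with the scheme of Takahashi and Imada [2]. Together with multigrid updates, this made their data accurate enough to test a variational approximation. The scheme is attractive because only the potential changes: the weight stays positive, and neighbouring slices are still coupled by free-particle springs.

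Attempts to go further within this class have met with no-go theorems. Real products of exponentials of the kinetic energy $T$ and the potential $V$ with forward time steps have order at most two [3]. The extra potential $[V,[T,V]]$ gives order four [4], but no more, as shown by Chin [5] and by Auzinger, Hofstätter and Koch [6]. Beauchard, Busnot Laurent and Marbach [7] proved Chin's conjecture that a new commutator obstructs each further gain of two orders. These commutators are in general differential operators rather than potentials.

Higher orders have therefore been sought by other means: complex coefficients [7], differences of propagators [8], effective actions with additional couplings between neighbouring slices [9], or auxiliary path variables [10]. One can also tune a fourth-order action empirically so that its leading error cancels in a given observable [11]. Rigorous estimates for thermal averages, such as those of Ref. [12], mostly concern the second-order formula.

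The no-go theorems assume that the potentials are built from $V$ and its commutators with $T$. We show that without this assumption there is no order barrier for polynomial $V$, whatever the number of particles. Cancelling errors order by order is Symanzik's idea [13], and we follow Ref. [7] in viewing the potentials as controls. The new ingredient is a pair of real single-slice potentials whose correlation produces an arbitrary counterterm, of either sign, between two times.

## 2 Simulation techniques

We set $\hbar$ and the mass equal to one and consider
$$
H=T+V(\phi),\qquad T=-\tfrac12\Delta,\qquad \phi\in\mathbb R^N,\qquad \mathcal Z=e^{-\beta F}=\operatorname{Tr}e^{-\beta H}.
$$
The $N$ sites are the vertices of a graph of bounded degree, for example a periodic lattice in any dimension.

We call a polynomial *local* if it is a sum over sites $i$ of polynomials in the variables of a ball $S_i$ around $i$, with radius, degree and coefficients bounded independently of $N$. In this section, constants depend only on the desired order $p$, the degree of the graph, and these three bounds for $V$. They never depend on $N$ or $\beta$.

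The discretizations we allow are
$$
\mathcal Z_L=e^{-\beta F_L}=\int\prod_{k=1}^L\frac{d^N\phi^{(k)}}{(2\pi\epsilon)^{N/2}}
\exp\Big[-\sum_{k=1}^L\Big(\frac{|\phi^{(k)}-\phi^{(k-1)}|^2}{2\epsilon}+\epsilon V_k(\phi^{(k)})\Big)\Big],
\tag{1}
$$
with $\phi^{(0)}=\phi^{(L)}$ and $V_{k+M}=V_k$. The Takahashi–Imada scheme has $M=1$ and $V_k=V+\epsilon^2|\nabla V|^2/24$.

Let $\pi_L$ be the joint distribution of the slices $M,2M,\dots,L$ in (1), and $\pi$ the exact joint distribution at the same imaginary times. Let $\mu_\nu=N^{-1}\sum_i\langle\phi_i^\nu\rangle$ be the exact thermal moments.

**Theorem.** *Let $V=\sum_iv_i$ be a local polynomial with $v_i\ge0$ which grows at least quadratically at infinity. For every integer $p\ge1$ there are constants $M$, $C$, $\epsilon_0>0$ and an even $\nu$, and real local polynomials $V_1,\dots,V_M$ in $\phi$ and $\epsilon$, with the following property. For all $N$, all $\beta$, and all multiples $L$ of $M$ with $\epsilon\le\epsilon_0$,*
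$$
-C\epsilon^p\le\frac{F_L-F}{N}\le C\epsilon^p(1+\mu_\nu),
\tag{2}
$$
$$
\frac{d\pi_L}{d\pi}\le e^\delta,\qquad \delta=CN\beta\epsilon^p(1+\mu_\nu).
\tag{3}
$$

We first match the short-time expansion of the density matrix to any order, and then bound the remainder.

**Short-time expansion.** A free path from $x$ to $y$ in time $\tau$ can be written as
$$
\phi(s)=z(s)+\sqrt\tau\,\zeta(s),\qquad z(s)=(1-s)x+sy,\qquad 0\le s\le1.
$$
The $\zeta_i$ are independent Brownian bridges with covariance
$$
G(s,t)=\min(s,t)-st=t(1-s)-(t-s)_+ .
\tag{4}
$$
We write $\mathbb E$ for the average over them. By the Feynman–Kac formula, the kernel of $e^{-\tau H}$ is the free kernel times $\mathbb Ee^{-A^*}$, where $A^*=\tau\int_0^1V(\phi(s))\,ds$.

A *block* on the grid $j/M$ is a functional
$$
A=\tau\sum_{j=0}^MW_j(\phi(j/M)),
$$
where the $W_j$ are real local polynomials in $\phi$ and $\tau$. Put $\tau=M\epsilon$ and replace $A^*$ by $A$ in each of the $L/M$ time intervals. This gives exactly (1), with $V_j=MW_j$ for $0<j<M$ and $V_M=M(W_0+W_M)$.

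For a block, for $A^*$, or for their sum, define the formal power series
$$
\Phi[A]=\ln\mathbb Ee^{-A}=\sum_{r\ge1}\frac{(-1)^r}{r!}\kappa_r(A),
$$
where $\kappa_r$ is the $r$-th cumulant. By Wick's theorem a joint cumulant of $r$ polynomial factors is a sum of connected diagrams. Each has at least $r-1$ lines $\tau G$, so it carries a factor $\tau^{r-1}$ in addition to the explicit powers of $\tau$. The cumulant also vanishes unless the balls on which the factors depend form a connected family. Hence every coefficient of $\Phi[A]$ in powers of $\tau$ is a local polynomial in $(x,y)$.

**Counterterms.** The following lemma is the central step.

**Lemma 1.** *Fix $n\ge3$, a radius and a degree $q$. There is an integer $m$ such that, for every local polynomial $R(x,y)$ of this radius and degree, some block $X$ on the grid $j/m$ satisfies*
$$
\Phi[A^*+X]=\Phi[A^*]+\tau^nR+O(\tau^{n+1}).
$$

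*Proof.* Put $\alpha=\lfloor(n-1)/2\rfloor\ge1$ and $\ell=q+1+n(\deg V+1)$.

*(a) One pair.* A *window* is a set of $2\ell+4$ consecutive grid points. Call its two middle points $s_0$ and $t_0=s_0+1/m$. By Lagrange extrapolation there are two sets of weights on the window, each annihilating all polynomials in time of degree at most $\ell$:

- $u_s$ is supported on $s_0$ and the *last* $\ell+1$ points, with $u_{s_0}=1$;
- $w_t$ is supported on $t_0$ and the *first* $\ell+1$ points, with $w_{t_0}=1$.

With this ordering, $(s_0,t_0)$ is the only pair with $s<t$ and $u_sw_t\neq0$.

Take vectors $a,b$ supported on a ball $S_i$, with positive entries there, so that $a\cdot b>0$. For $k+k'\le q$ and real $\gamma$ define
$$
X_1=\tau^\alpha\sum_su_s\frac{(a\cdot\phi(s))^{k+1}}{k+1},\qquad
X_2=\gamma\,\tau^{n-1-\alpha}\sum_tw_t\frac{(b\cdot\phi(t))^{k'+1}}{k'+1}.
$$
The leading term of their covariance has one Wick line and equals
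$$
\gamma\,\tau^n(a\cdot b)\sum_{s,t}u_sw_t\,G(s,t)\,(a\cdot z(s))^k(b\cdot z(t))^{k'}.
$$
Insert (4). The part $t(1-s)$ gives a polynomial in $s$, which is annihilated by $u$. The part $(t-s)_+$ contributes only at $(s_0,t_0)$. Therefore
$$
\operatorname{Cov}(X_1,X_2)=-\gamma\,\tau^n\,\frac{a\cdot b}{m}\,(a\cdot z(s_0))^k(b\cdot z(t_0))^{k'}+O(\tau^{n+1}).
\tag{5}
$$

*(b) Enough pairs.* Let $\mathcal P_i$ be the space of polynomials of degree at most $q$ in $(x_j,y_j)_{j\in S_i}$. For any one window, the products on the right of (5) span $\mathcal P_i$. Indeed, a linear functional vanishing on all of them gives, for each $k,k'$, a polynomial in $(a,b)$ which vanishes on an open set. The functional thus vanishes on every monomial in $z(s_0)$ and $z(t_0)$, and these variables are an invertible linear transform of $(x,y)$.

Given $\dim\mathcal P_i$ windows, we can therefore pick one product from each so as to obtain a basis. At each step we take one outside the span of those already picked.

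Colour the sites with a bounded number of colours so that balls of equal colour are disjoint. Reserve $\max_i\dim\mathcal P_i$ windows for each colour, all mutually disjoint, and let $m$ be the total number of their points.

Write $R=\sum_iR_i$ and expand $R_i$ in the basis from the windows of its colour. This determines pairs $(X_1,X_2)$ whose covariances (5) add up to $\tau^nR+O(\tau^{n+1})$. The basis can be chosen to depend only on the colour and on $|S_i|$, so all coefficients are bounded independently of $N$. Let $X'$ be the sum of all these $X_1$ and $X_2$.

Members of different pairs are exactly uncorrelated. If they share a window, they depend on disjoint sets of sites. Otherwise one window precedes the other. The covariance of their terms at times $s<t$ is then, by Wick's theorem, a polynomial in $s$ of degree at most $q+1$, and the weights of the earlier window annihilate it. Thus
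$$
\tfrac12\operatorname{Var}X'=\tau^nR+\tfrac12\sum_{\rm pairs}\big(\operatorname{Var}X_1+\operatorname{Var}X_2\big)+O(\tau^{n+1}).
\tag{6}
$$

*(c) Removing the variances.* The functional $X_1$ involves only the one-dimensional bridge $a\cdot\phi(s)$. Hence $\frac12\operatorname{Var}X_1$ is a polynomial in $\tau$, $a\cdot x$ and $a\cdot y$. It is divisible by $\tau^{2\alpha+1}$ and has degree at most $2q<m$ in the last two variables.

The $d$-th powers of $d+1$ pairwise non-proportional linear forms in two variables span all forms of degree $d$, by the Vandermonde determinant. We can therefore write
$$
\tfrac12\operatorname{Var}X_1=\sum_{j=0}^mf_j(a\cdot z(j/m))
$$
with polynomials $f_j$ of one variable whose coefficients are divisible by $\tau^{2\alpha+1}$. The Wick-ordered polynomials $\hat f_j=\exp[-\frac12\tau|a|^2G(\frac jm,\frac jm)\,\partial^2]f_j$ satisfy
$$
\mathbb E\sum_j\hat f_j(a\cdot\phi(j/m))=\tfrac12\operatorname{Var}X_1 .
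$$
Do the same for $X_2$ and sum over all pairs. This gives a block $X''$, divisible by $\tau^{2\alpha+1}$, whose mean is the middle term of (6).

*(d) The remaining cumulants.* Put $X=X'+X''$ and expand $\Phi[A^*+X]-\Phi[A^*]$ in joint cumulants of $A^*$, $X'$ and $X''$.

Consider first one factor $X'$ and $j\ge0$ factors $A^*$. Only $j\le n$ can contribute through order $\tau^n$. If $P$ has degree at most $q+1$, then $\kappa(P(\phi(s)),A^*,\dots,A^*)$ is a polynomial in $s$ of degree at most $q+1+j(\deg V+1)\le\ell$. To see this, split the $j$ time integrals according to the ordering of all times, including $s$. On each region every Wick diagram is a polynomial in the times, of degree at most the number of fields, and each integration adds one to the degree. The weights $u$ and $w$ annihilate these terms.

Apart from $-\mathbb EX''$ and $\frac12\operatorname{Var}X'$, every other term contains either $X''$ and a further factor, or two factors $X'$ and a further factor. Each further factor costs at least $\tau^2$. Such terms are $O(\tau^{2\alpha+3})$, and $2\alpha+3\ge n+1$. The lemma now follows from (6) and (c). ∎

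**Lemma 2.** *For every $p$ there is a block $A$, on a grid independent of $N$, with $\Phi[A]=\Phi[A^*]+O(\tau^{p+1})$.*

*Proof.* The mean $\mathbb EV(\phi(s))$ is a polynomial in $s$ of degree at most $\deg V$. Replacing the integral in $A^*$ by a Newton–Cotes rule of that degree thus preserves $\kappa_1$. Higher cumulants are $O(\tau^3)$, which settles $p\le2$.

Now suppose that $\Phi[A]=\Phi[A^*]+\tau^nR+O(\tau^{n+1})$ with $n\ge3$. Let $A^{(m)}$ consist of $m$ consecutive copies of $A$, each of duration $\tau/m$. Given the points $\phi(j/m)$, the pieces of the path are independent bridges. As formal series, the conditional means of $e^{-A^{(m)}}$ and $e^{-A^*}$ therefore differ by
$$
(\tau/m)^n\sum_{j=1}^mR\big(\phi(\tfrac{j-1}m),\phi(\tfrac jm)\big)+O(\tau^{n+1}).
$$
Let $X$ be any block on the grid $j/m$. Multiply by $e^{-X}=1+O(\tau)$, average, and take logarithms. This gives
$$
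\Phi[A^{(m)}+X]=\Phi[A^*+X]+\tau^n\bar R+O(\tau^{n+1}),\qquad
\bar R=m^{-n}\sum_{j=1}^mR\big(z(\tfrac{j-1}m),z(\tfrac jm)\big).
$$
Whatever $m$ is, the radius and degree of $\bar R$ do not exceed those of $R$. We may thus first fix $m$ by Lemma 1 and then choose $X$ to produce $-\bar R$. The block $A^{(m)}+X$ is correct through order $\tau^n$, and induction completes the proof. ∎

Integrating the kernels against polynomials in $y$ turns Lemma 2 into the formal operator identity
$$
e^{-\tau W_0}e^{-\epsilon T}e^{-\tau W_1}\cdots e^{-\epsilon T}e^{-\tau W_M}=e^{-\tau H}+O(\tau^{p+1}).
$$
This is a real forward factorization of order $p$. It is compatible with Refs. [5–7] because the auxiliary powers of $a\cdot\phi$ and $b\cdot\phi$ are not among the commutators allowed there.

**The remainder.** So far the series are formal, and the $W_j$ need not even be bounded below.

Let $A=\sum_iA_i$ be a block or $A^*$, split into its local terms. Let $\tilde A_i$ be $A_i$ clipped to the interval $[-\sqrt\tau,\sqrt\tau]$, and put $\tilde A=\sum_i\tilde A_i$. Denote by $\Phi_p[A]$ the series truncated after $\tau^p$. For even $\nu$ let
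$$
\Omega_\nu=\tau^{p+1}\sum_i(1+x_i^\nu+y_i^\nu).
$$
From here on, expectations are actual integrals.

**Lemma 3.** *There are $C_0$, $\nu$ and $\tau_0>0$, independent of $N$, such that for all $x,y$ and $\tau\le\tau_0$,*
$$
\big|\ln\mathbb Ee^{-\tilde A}-\Phi_p[A]\big|\le C_0\Omega_\nu,\qquad
\ln\mathbb Ee^{-A}\ge\Phi_p[A]-C_0\Omega_\nu .
\tag{7}
$$

*Proof.* Let $\omega_i$ be a sufficiently high fixed power of $1+\sum_{j\in S_i}(|x_j|+|y_j|)$. Gaussian moment bounds give $\|A_i\|_r\le C_r\tau\omega_i$ in every $L^r$ norm. Moreover
$$
|A_i-\tilde A_i|\le\tau^{-p}|A_i|^{2p+1},\qquad\text{so}\qquad
\|A_i-\tilde A_i\|_r\le C_r'\,\tau^{p+1}\omega_i^{2p+1}.
\tag{8}
$$

We use the following bound of Féray, Méliot and Nikeghbali [14]. Let $N$ random variables of modulus at most $\eta$ be indexed by a graph with degrees less than $d$. Suppose that disjoint subfamilies not joined by an edge are independent. Then the cumulants of their sum obey $|\kappa_r|\le N(2d)^{r-1}r^{r-2}\eta^r$.

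Joining sites whose balls intersect, we obtain $|\kappa_r(\tilde A)|/r!\le N(2ed\sqrt\tau)^r$. For small $\tau$ the cumulant series of $\ln\mathbb Ee^{\theta\tilde A}$ thus converges for $|\theta|<2$. By analytic continuation it represents this function at $\theta=-1$. Its terms with $r\ge2p+2$ add up to $O(N\tau^{p+1})$.

For $r\le2p+1$, expand $\kappa_r(\tilde A)-\kappa_r(A)$ by multilinearity. Each term has one factor $A_i-\tilde A_i$. Only connected $r$-tuples of balls contribute, and each site lies in a bounded number of them. Hölder's inequality and (8) therefore bound the difference by $C\Omega_\nu$ for $\nu$ large enough.

Finally, $\sum_{r\le2p+1}(-1)^r\kappa_r(A)/r!-\Phi_p[A]$ is a local polynomial divisible by $\tau^{p+1}$, and is bounded in the same way. This proves the first inequality.

For the second, Jensen's inequality gives
$$
\ln\mathbb Ee^{-A}\ge\ln\mathbb Ee^{-\tilde A}-\sum_i\frac{\mathbb E\big[|A_i-\tilde A_i|\,e^{-\tilde A}\big]}{\mathbb Ee^{-\tilde A}} .
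$$
The terms of $\tilde A$ whose balls meet $S_i$ have a sum of modulus at most $d\sqrt\tau\le1$. The other terms are jointly independent of $A_i$. The $i$-th quotient is thus at most $e^2\,\mathbb E|A_i-\tilde A_i|$, and (8) applies. ∎

*Proof of the theorem.* Take $A$ from Lemma 2 and write $\Phi_p=\Phi_p[A]=\Phi_p[A^*]$. Choose $C_0$ and a large even $\nu_0$ so that (7) holds for both $A$ and $A^*$. Since $v_i\ge0$, we have $A^*\ge\tilde A^*$, and hence
$$
\big|\ln\mathbb Ee^{-A^*}-\Phi_p\big|\le C_0\Omega_{\nu_0}.
\tag{9}
$$
Our final block is $A+A_{\rm st}$, with the stabilizing term
$$
A_{\rm st}=\tau^{p+1}\sum_{j=0}^M\sum_i\phi_i(j/M)^{\nu_0+2}.
$$
By the first part of (8), and because $x$ and $y$ are themselves grid values, every path satisfies
$$
|A-\tilde A|+2C_0\Omega_{\nu_0}\le C\tau^{p+1}\sum_{i,j}\big(1+\phi_i(j/M)^{\nu_0}\big)\le A_{\rm st}+C'N\tau^{p+1}.
$$
With the first inequality of (7) and with (9), it follows that
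$$
\ln\mathbb Ee^{-A-A_{\rm st}}\le\ln\mathbb Ee^{-\tilde A}-2C_0\Omega_{\nu_0}+C'N\tau^{p+1}\le\ln\mathbb Ee^{-A^*}+C'N\tau^{p+1}.
$$
For the other direction, apply the second inequality of (7) to the block $A+A_{\rm st}$. It has the same $\Phi_p$ and some larger exponent $\nu$. Using (9) again, we find that the ratio $\rho(x,y)$ of the approximate kernel to the exact one obeys
$$
-C\Omega_\nu\le\ln\rho(x,y)\le CN\tau^{p+1}.
\tag{10}
$$

Now $\mathcal Z_L/\mathcal Z$ is the $\pi$-average of a product of $\beta/\tau$ such ratios. The upper bound in (10) shows that (1) converges and gives the left inequality of (2). The lower bound and Jensen's inequality give the right one, since under $\pi$ each slice has the exact thermal distribution. Finally $d\pi_L/d\pi=(\mathcal Z/\mathcal Z_L)\prod\rho$, which yields (3). ∎

**Observables and updates.** By (3), the variance of $d\pi_L/d\pi$ under $\pi$ is at most $e^\delta-1$. Let $O$ be any observable measured on the slices $M,2M,\dots,L$, and let $\sigma(O)$ be its exact standard deviation. The Cauchy–Schwarz inequality gives
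$$
|\langle O\rangle_L-\langle O\rangle|\le(e^\delta-1)^{1/2}\,\sigma(O).
$$
This covers correlation functions and, through the virial estimator $V+\frac12\phi\cdot\nabla V$, the internal energy. Since $p$ is arbitrary, these too can be obtained to any order.

The springs in (1) are the usual ones and the potentials have finite range. Multigrid and staging moves can therefore be used as before, and a local sweep still costs $O(NL)$ operations.

## 3 Results for the $\phi^4$ quantum chain

After rescaling the field, the periodic chain of Ref. [1] has the potential
$$
V=\sum_{i=1}^N\Big[\frac J2(\phi_i-\phi_{i-1})^2+U(\phi_i)\Big],\qquad U(\phi)=\lambda(\phi^2-\phi_*^2)^2 .
\tag{11}
$$
In the notation used there, $J=\hbar^2\omega_0^2$, $\lambda=\hbar^4\omega_1^2/(8Aa)$ and $\phi_*^2=Aa/\hbar^2$. The theorem applies, and it remains to bound the moments.

**Lemma 4.** *Let $V$ be $\lambda\sum_i\phi_i^4$, with $\lambda>0$, plus a local polynomial of lower degree. For every even $\nu$ and every $\beta_0>0$, the moment $\mu_\nu$ is bounded uniformly in $N$ and in $\beta\ge\beta_0$.*

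*Proof.* We may assume $\nu\ge4$. We subtract a Gaussian process from the Langevin dynamics, as in Ref. [15]. Consider (1) with $V_k=V$, and let $\Delta_\epsilon$ be the second difference in $k$ divided by $\epsilon^2$. Drive the two equations
$$
d\phi=(\Delta_\epsilon\phi-\nabla V(\phi))\,dt+\sqrt{2/\epsilon}\,dw,\qquad
d\chi=(\Delta_\epsilon\chi-\chi)\,dt+\sqrt{2/\epsilon}\,dw
$$
with the same noise, and start each in its stationary distribution. For $\phi$ this is the normalized weight (1). Each component of $\chi$ is a centred Gaussian with variance
$$
\frac1\beta\sum_{-L/2<j\le L/2}\frac1{1+4\epsilon^{-2}\sin^2(\pi j/L)}
\le\frac1\beta\sum_{j\in\mathbb Z}\frac1{1+16j^2/\beta^2}\le\frac1{\beta_0}+\frac\pi4 .
$$

The difference $\psi=\phi-\chi$ solves $\dot\psi=\Delta_\epsilon\psi-\nabla V(\psi+\chi)+\chi$. Multiply by $\psi^{\nu-3}$ and sum over all $NL$ components. The term with $\Delta_\epsilon$ is non-positive, by summation by parts. The leading potential term is $-4\lambda\sum\psi^\nu$. All other terms are local monomials of total degree at most $\nu$ and of degree less than $\nu$ in $\psi$. Young's inequality gives
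$$
\frac1{\nu-2}\frac d{dt}\sum\psi^{\nu-2}\le-\lambda\sum\psi^\nu+C\sum(1+\chi^\nu).
$$
Take expectations and average over $0\le t\le t_1$. As $t_1\to\infty$ the initial term drops out, so the time average of $\sum\langle\psi^\nu\rangle$ is at most $CNL$. Since $\phi=\psi+\chi$ is stationary, $\sum\langle\phi^\nu\rangle\le CNL$, with $C$ independent of $N$, $L$ and $\beta\ge\beta_0$.

At fixed $N$ and $\beta$ the primitive partition function tends to $\mathcal Z$ as $L\to\infty$. Fatou's lemma in the Feynman–Kac formula then carries the bound over to $\mu_\nu$. ∎

For every $p$ and all values of the couplings, the theorem now gives a discretization of the form (1) with
$$
\frac{|F_L-F|}{N}\le C\Big(\frac\beta L\Big)^p\qquad\text{for all }N\text{ and all }\beta\ge\beta_0,
\tag{12}
$$
provided $M$ divides $L$ and $\beta/L\le\epsilon_0$. The same holds on a lattice of any dimension. No spectral gap or decay of correlations was used, so (12) remains valid at phase transitions. An accuracy $\eta$ in the free energy per site needs $L=O(\beta\eta^{-1/p})$ slices, compared with order $\beta\eta^{-1/4}$ for a fourth-order scheme.

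The period $M$ produced by the induction is large. For harmonically coupled oscillators, however, the first step beyond Takahashi and Imada can be taken with $M=1$. Write $V=\frac12\phi\cdot K\phi+\sum_iU(\phi_i)$, with $K$ symmetric and $U$ a polynomial. Let $V''$ be the Hessian, and define
$$
\xi_i=(K^2\phi)_i+2\sum_jK_{ij}U'(\phi_j)+\int_0^{\phi_i}U''(u)^2\,du,
$$
$$
W=V+\frac{\epsilon^2}{24}|\nabla V|^2+\frac{\epsilon^4}{1440}\Big[5\,\nabla V\cdot V''\nabla V-3\,\xi\cdot\nabla V-\frac14\sum_iU'''(\phi_i)^2\Big].
\tag{13}
$$

**Proposition.** *As a formal power series in $\epsilon$, the operator $e^{-\epsilon W/2}e^{-\epsilon T}e^{-\epsilon W/2}$ is conjugate to $\exp[-\epsilon H+O(\epsilon^7)]$.*

Conjugation does not affect traces. Thus (13) is of sixth order in the usual sense in which the Takahashi–Imada potential is of fourth order [16]. The proposition is an algebraic identity, and we do not claim the uniform bound (12) for this particular potential.

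*Proof.* Write the product as $e^{-\epsilon H_\epsilon}$, and abbreviate $[TTW]=[T,[T,W]]$ and so on. Since $[WWWT]=0$, the symmetric Baker–Campbell–Hausdorff formula [17] reads
$$
H_\epsilon=T+W+\epsilon^2\Big(\frac{[TTW]}{12}-\frac{[WWT]}{24}\Big)
+\epsilon^4\Big(\frac{[WTTTW]}{360}-\frac{[TTTTW]}{720}-\frac{[WWTTW]}{480}+\frac{[TTWWT]}{120}\Big)+O(\epsilon^6).
$$
Introduce
$$
B_n=\operatorname{ad}_T^nV,\quad \Gamma=[B_1,B_2],\quad g=|\nabla V|^2,\quad g_2=[T,[T,g]],\quad h=\nabla V\cdot V''\nabla V .
$$
Direct differentiation and the Jacobi identity give
$$
[V,B_1]=g,\quad [V,B_2]=[T,g],\quad [V,B_3]=g_2-\Gamma,\quad [V,[T,g]]=-[B_1,g]=2h .
$$
Inserting $W=V+\epsilon^2g/24+\epsilon^4Y$, we obtain
$$
H_\epsilon=H+\frac{\epsilon^2}{12}[H,B_1]+\epsilon^4\Big(Y-\frac{B_4}{720}-\frac{g_2}{480}-\frac{\Gamma}{360}+\frac h{360}\Big)+O(\epsilon^6).
$$

Conjugation with $\exp(\epsilon^2B_1/12)$ removes the $\epsilon^2$ term and adds $\epsilon^4(\Gamma-2h)/288$. A second conjugation removes from the $\epsilon^4$ term any commutator with $H$. We write $\equiv$ for equality modulo such commutators. From $[H,[T,g]]$ and $[H,B_3]$ we get $g_2\equiv-2h$ and $B_4\equiv\Gamma+2h$. The coefficient of $\epsilon^4$ is therefore equivalent to
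$$
Y-\frac{\Gamma+4h}{1440}.
\tag{14}
$$

It remains to reduce the differential operator $\Gamma$ to a potential. For the rest of the proof, subscripts on $V$ denote derivatives and repeated indices are summed. We have $B_1=-V_i\partial_i-\frac12\Delta V$ and $B_2=\partial_iV_{ij}\partial_j+\frac14\Delta^2V$, whence
$$
\Gamma=\partial_i\big(3V''^2-\tfrac12g''\big)_{ij}\partial_j+\tfrac12|\nabla\Delta V|^2+\tfrac12V_{ij}\Delta V_{ij}-\tfrac14\nabla V\cdot\nabla\Delta^2V .
\tag{15}
$$
For any vector field $\eta$, the commutator of $H$ with $\eta\cdot\nabla+\frac12\operatorname{div}\eta$ gives the hypervirial identity
$$
\tfrac12\,\partial_i(\eta_{i,j}+\eta_{j,i})\partial_j\equiv-\eta\cdot\nabla V-\tfrac14\Delta\operatorname{div}\eta ,
\tag{16}
$$
where $\eta_{i,j}=\partial\eta_i/\partial\phi_j$.

Here the harmonic coupling enters. With $D=\operatorname{diag}U''(\phi_i)$, the Jacobian of $\xi$ is $K^2+2KD+D^2$. Its symmetric part is $(K+D)^2=V''^2$. So (16) applies to the first term of (15) with $\eta=3\xi-\frac12\nabla g$. For this field $\operatorname{div}\eta=2V_{ij}V_{ij}-\nabla V\cdot\nabla\Delta V$, and
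$$
\Delta\operatorname{div}\eta=4V_{ijk}V_{ijk}+2V_{ij}\Delta V_{ij}-|\nabla\Delta V|^2-\nabla V\cdot\nabla\Delta^2V .
$$
Consequently
$$
\Gamma\equiv h-3\,\xi\cdot\nabla V-V_{ijk}V_{ijk}+\tfrac34|\nabla\Delta V|^2=h-3\,\xi\cdot\nabla V-\tfrac14\sum_iU'''(\phi_i)^2 .
$$
With the choice (13), the coefficient (14) is thus equivalent to zero. ∎

As a check, take a single harmonic oscillator. Then (13) replaces $\omega^2$ by $\omega^2+\epsilon^2\omega^4/12+\epsilon^4\omega^6/360$. These are the first terms of $2(\cosh\omega\epsilon-1)/\epsilon^2$, the value which makes the discretized partition function exact.

For the chain (11) the ingredients of (13) are $(K\phi)_i=J(2\phi_i-\phi_{i-1}-\phi_{i+1})$, $U'''=24\lambda\phi$, and
$$
\int_0^\phi U''(u)^2\,du=16\lambda^2\Big(\frac95\phi^5-2\phi_*^2\phi^3+\phi_*^4\phi\Big).
$$
The potential $W$ couples sites up to distance three. Its part of highest degree is $\frac{32}{75}\epsilon^4\lambda^3\sum_i\phi_i^8$, which is positive. The integral (1) with $V_k=W$ therefore converges for every time step, with no stabilizing term.

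## 4 Conclusions

Fourth order is not a limit for path-integral discretizations which change only the potential. For polynomial interactions of finite range, real potentials that vary periodically along the Trotter direction give any prescribed order, with equal steps and positive weights. For the $\phi^4$ chain the resulting free-energy bound is uniform in the chain length and down to zero temperature, at any coupling. It thus includes the regime in which Ref. [1] found the variational approximation to fail.

The general construction establishes orders of convergence. Its period and constants grow quickly with $p$ and have not been optimized. We have performed no simulations and make no claim about autocorrelation times. The sixth-order potential (13) is the natural first candidate for practical use, since it can directly replace the Takahashi–Imada potential in an existing program. How short the period can be made at eighth and higher order remains to be determined.
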